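\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Lor}{\mathbf{Lor}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\Tw}{\mathbf{Tw}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tP}{\mathsf{t}\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
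\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\FFF}{\mathfrak{F}}
\newcommand{\GGG}{\mathfrak{G}}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\ovr}[1]{\overline{#1}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sing}{Sing}

\title{An equivalence between AQFTs with descent\\ and Lorentzian factorization algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compare algebraic quantum field theories (AQFTs) with the factorization algebras of Costello and Gwilliam, which are defined on all open sets, have products for all disjoint families and satisfy Weiss descent. For any presentably symmetric monoidal target $\infty$-category, we prove that multiplicative factorization algebras on Lorentzian manifolds satisfying a local time-slice axiom are equivalent to AQFTs satisfying the time-slice axiom and Weiss descent for time-ordered products. Neither time-orderability nor any global causality condition appears on the factorization algebra side. We then relate this descent condition to two conditions native to AQFT. It implies Fredenhagen's local-to-global property, and for compactly generated targets it holds whenever the equal-time observables form a factorization algebra on every Cauchy surface. For theories in filtered cochain complexes with trivial weight zero part, the three conditions are equivalent. Without descent, the time-ordered products of an AQFT need not extend to all disjoint pairs.
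\end{abstract}

\paragraph*{Keywords:} algebraic quantum field theory, factorization algebras, descent, operads, $\infty$-categories, Lorentzian geometry

\paragraph*{MSC 2020:} 81T05, 81T20, 18N70, 18F20, 53C50

\tableofcontents

\section{Introduction and summary}

Algebraic quantum field theory (AQFT) \cite{HK,BFV} and the theory of factorization algebras \cite{CG1,CG2} both describe a quantum field theory through its local observables, but they take different structures as basic. An AQFT lives on globally hyperbolic spacetimes and their causally convex regions, and any two of its observables can be multiplied. A factorization algebra lives on all open sets, multiplies only observables with disjoint supports, and obeys a local-to-global condition called Weiss descent. One would like to know whether, in Lorentzian signature, these are two descriptions of the same object.

Let us recall what is known. Gwilliam and Rejzner \cite{GR1} identified the factorization products of free fields with time-ordered products. Their comparison was extended to free gauge theories in \cite{BMS} and to perturbatively interacting theories in \cite{GR2}. The first model-independent result is due to Benini, Perin and Schenkel \cite{BPS}. For a $1$-categorical target, and under the time-slice axiom and an additivity property, it identifies AQFTs with \emph{time-orderable prefactorization algebras}. Benini, Carmona, Grant-Stuart and Schenkel \cite{BCGS} generalized this theorem and reduced its version for cochain complexes to a localization problem on single spacetimes, see also \cite{ACP}. Two gaps separate these results from a comparison with the factorization algebras of \cite{CG1}.
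\begin{enumerate}
\item A time-orderable prefactorization algebra is defined only on causally convex regions of globally hyperbolic spacetimes, and it has products only for those disjoint families which can be ordered in time. The global causal structure is thus built into both sides of the comparison.
\item Descent is not compared. Weiss descent enters \cite{BPS} only through additivity, which is a weak consequence of it. AQFT has its own local-to-global condition, which goes back to Fredenhagen's universal algebra \cite{Fredenhagen} and was put into operadic form in \cite{BSW,BGS}. The introduction of \cite{GR2} raises the question of how the two fit together.
\end{enumerate}

This paper closes both gaps. By a factorization algebra we mean a multiplicative one, defined on all oriented and time-oriented Lorentzian manifolds of a fixed dimension, with values in a presentably symmetric monoidal $\infty$-category $\TT$. Our main results are the following.
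\begin{itemize}
\item[(A)] Factorization algebras satisfying the time-slice axiom \emph{near each point} are equivalent to AQFTs satisfying the time-slice axiom and Weiss descent for time-ordered products (Theorem \ref{theo:main}). In particular, such an AQFT extends uniquely to all open sets, all disjoint families and all spacetimes, including those with closed timelike curves.
\item[(B)] For AQFTs satisfying the time-slice axiom there are implications
\[
\text{Cauchy descent}\quad\Longrightarrow\quad\text{Weiss descent}\quad\Longrightarrow\quad\text{Fredenhagen descent},
\]
the first one for compactly generated $\TT$ (Theorem \ref{theo:Cauchy} and Corollary \ref{cor:Fredenhagen}). Cauchy descent means that the equal-time observables form a factorization algebra on each Cauchy surface. So the canonical description of such a theory determines a factorization algebra on spacetime, without reference to a Lagrangian.
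\item[(C)] Both implications can be reversed for \emph{connected} theories, i.e.\ for filtered theories whose weight zero part is spanned by the unit (Theorem \ref{theo:connected}). In this class, and under the time-slice axiom, \emph{factorization algebras are exactly the AQFTs with Fredenhagen's local-to-global property} (Corollary \ref{cor:connected}).
\end{itemize}
The descent hypothesis cannot be dropped, see Proposition \ref{prop:nogo}. It is a polynomiality condition: it holds for free fields, linear gauge theories and current algebras, but it fails for the Weyl algebra of Example \ref{ex:Weyl}. We do not know whether Weiss descent implies Cauchy descent for all unfiltered theories in cochain complexes. On the way to (A) we need the $\infty$-categorical form of the theorem of \cite{BPS} for additive theories, and we include a proof (Theorem \ref{theo:additive}). The non-additive question in \cite[Open Problem 5.6]{BCGS} is not treated here.

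The main new tool is a convexity argument. We cut a product of observables into layers and place each layer on a level set of a Cauchy temporal function. The admissible choices of function and levels form a convex set, which takes care of all homotopy coherences. To prove (B), we check Weiss descent for one foliation at a time and then view the result as a statement about the stalks of a sheaf on the space of foliations. This step is similar in spirit to the non-characteristic deformation lemma of Kashiwara and Schapira \cite{KS}. Other ideas are borrowed. Section \ref{sec:extension} combines the causal factorization argument of Epstein and Glaser \cite{EG} with extension from a basis as in \cite{CG1,KSW}. The use of a past and a future Cauchy region to recover the operator product comes from \cite{GR1,BPS}, and the language of heaps is Viennot's \cite{Viennot}.

The paper is organized as follows. Section \ref{sec:prelim} introduces the operads and descent conditions. In Section \ref{sec:extension} we extend time-ordered products to all disjoint families and show that the time-slice axiom is local for factorization algebras. Section \ref{sec:equivalence} proves (A) and the second implication in (B). Section \ref{sec:Cauchy} proves the first implication in (B), and Section \ref{sec:connected} proves (C). Examples and counterexamples are given in Section \ref{sec:examples}. Appendix \ref{app:Lorentz} contains the Lorentzian geometry used in the proofs.

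\section{Preliminaries}\label{sec:prelim}

Throughout, $\TT$ is a presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable, and $\one$ is its unit. Examples are vector spaces and the derived $\infty$-category of cochain complexes. Colimits and algebras over operads are meant in the $\infty$-categorical sense of \cite{HTT,HA}.

\subsection{Spacetimes and operads}

Fix $m\geq 1$. A \emph{spacetime} is a non-empty, possibly disconnected, oriented and time-oriented Lorentzian $m$-manifold. Let $\Lor$ be the category of all spacetimes and all isometric open embeddings preserving both orientations. Let $\Loc\subseteq\Lor$ be the subcategory of globally hyperbolic spacetimes and embeddings with causally convex image. Both categories are essentially small.

A \emph{region} of $M\in\Loc$ is a non-empty causally convex open subset $U$. We write $U\Subset M$ if it is relatively compact. A $\Loc$-morphism is \emph{Cauchy} if its image contains a Cauchy surface or, equivalently, meets every inextendible causal curve. We put $J(K):=J^+(K)\cup J^-(K)$.

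A \emph{Cauchy temporal function} on $M\in\Loc$ is a smooth function $\tau:M\to\bbR$ such that $\mathrm{d}\tau$ is positive on future-directed causal vectors and $\tau$ maps every inextendible causal curve onto $\bbR$. These functions form a convex set. They exist, and their level sets are exactly the smooth spacelike Cauchy surfaces \cite{BS1,BS2}. For such a surface $\Sigma$ and an open subset $O\subseteq\Sigma$, the Cauchy development is
\[
D(O)=\{x\in M : J(x)\cap\Sigma\subseteq O\}.
\]
If $O\neq\varnothing$, this is a region with Cauchy surface $O$. Disjoint open subsets of $\Sigma$ have causally disjoint developments.

\begin{defi}
A \emph{heap} in $M\in\Loc$ is a finite family $(U_j\to M)_{j\in I}$ of $\Loc$-morphisms together with an acyclic orientation $\prec$ of the following graph on $I$: two indices $i\neq j$ are joined if the images of $U_i$ and $U_j$ are not causally disjoint. We call the $U_j$ the \emph{pieces} and identify them with their images. An \emph{inversion} is a pair $i\prec j$ with $J^+(U_j)\cap U_i\neq\varnothing$.
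\end{defi}

\begin{defi}
We use three colored operads.
\begin{itemize}
\item[(a)] The operad $\cO$ has the objects of $\Loc$, and its operations with target $M$ are the heaps in $M$. Composition substitutes heaps into the pieces of a heap. Two new pieces are ordered by the inner heap if they come from the same old piece, and by the outer heap otherwise. An \emph{AQFT} is an $\cO$-algebra in $\TT$.
\item[(b)] The suboperad $\tP\subseteq\cO$ consists of the heaps without inversions. Its algebras are the \emph{time-orderable prefactorization algebras}.
\item[(c)] The operad $\cP$ has the objects of $\Lor$, and its operations are all finite families of $\Lor$-morphisms with pairwise disjoint images. Its algebras are the \emph{prefactorization algebras}.
\end{itemize}
An algebra over any of these operads satisfies the \emph{time-slice axiom} if it sends all Cauchy morphisms in $\Loc$ to equivalences.
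\end{defi}

A heap stands for the operator product in which the $j$-th factor is to the left of the $i$-th whenever $i\prec j$. Two linear orders on $I$ induce the same orientation if and only if they differ by transpositions of adjacent causally disjoint pieces. Hence $\cO$ is the AQFT operad of \cite{BSW}. A heap without inversions has pairwise disjoint pieces, and its orientation is determined by them: $i\prec j$ if and only if $i\neq j$ and $J^+(U_i)\cap U_j\neq\varnothing$. The families which occur in this way are the \emph{time-orderable} ones of \cite{BPS}. We obtain operad morphisms
\[
\cP\ \xleftarrow{\ \iota\ }\ \tP\ \xrightarrow{\ \Phi\ }\ \cO .
\]

\subsection{Presheaves on monoidal envelopes}

Let $\cQ$ be one of our operads and $\EE_\cQ$ its symmetric monoidal envelope. The objects of $\EE_\cQ$ are finite families $\und U=(U_j)_{j\in I}$ of colors. A morphism consists of a map of index sets and an operation for each index of the target. We write $y_\cQ(\und U)$, or simply $y(\und U)$, for the representable presheaf. The Day convolution of presheaves is
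\[
(X_1\otimes X_2)(\und U)=\coprod_{I=I_1\sqcup I_2}X_1(\und U|_{I_1})\times X_2(\und U|_{I_2}).
\]
A $\cQ$-algebra $\FFF$ is the same as a symmetric monoidal functor $\und U\mapsto\FFF(\und U)=\bigotimes_j\FFF(U_j)$ on $\EE_\cQ$. It extends to a colimit-preserving symmetric monoidal functor
\[
\FFF[-]:\PSh(\EE_\cQ)\longrightarrow\TT,\qquad \FFF[X]=\colim_{y(\und U)\to X}\FFF(\und U),
\]
on presheaves of spaces \cite[Sections 2.2.4 and 4.8.1]{HA}. We say that $\FFF$ \emph{inverts} a map of presheaves if $\FFF[-]$ sends it to an equivalence.

For $\phi\in\{\iota,\Phi\}$ we denote by $\phi^*$ the restriction of both algebras and presheaves. On algebras, $\phi^*$ has a left adjoint given by $(\phi_!\FFF)(N)=\FFF[\phi^*y(N)]$, see \cite[Section 3.1.3]{HA}. The unit at $M$ is obtained by applying $\FFF[-]$ to $y(M)\to\phi^*y(M)$. On presheaves, $\phi^*$ preserves colimits and Day convolutions. Therefore
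\begin{equation}\label{eqn:Kan}
(\phi_!\FFF)[Y]\simeq\FFF[\phi^*Y]\qquad\text{for every presheaf }Y.
\end{equation}

\begin{lem}\label{lem:basic}
Consider presheaves on any small category.
\begin{itemize}
\item[(a)] A colimit-preserving functor inverts $X'\to X$ if it inverts all base changes of this map to representable presheaves.
\item[(b)] Let $X$ be set-valued, let $\II$ be a poset with binary meets, and let $i\mapsto X_i\subseteq X$ send meets to intersections. Then $\colim_{\II}X_i\simeq\bigcup_iX_i$.
\end{itemize}
\end{lem}
\begin{proof}
Item (a) holds because $X$ is a colimit of representables and colimits of presheaves are stable under base change. In (b), the fiber of $\colim X_i\to X$ over a section $x$ is the nerve of $\{i:x\in X_i\}$. This poset is closed under meets, so it is empty or weakly contractible.
\end{proof}

For a manifold $N$, let $\cD(N)$ be the poset of finite sets $\und U$ of pairwise disjoint non-empty open subsets. Here $\und U\leq\und V$ means that each member of $\und U$ lies in a member of $\und V$. We write $|\und U|$ for the union of the members. The empty family is the least element, and the meet of $\und U$ and $\und V$ consists of the non-empty sets $U_i\cap V_j$. For $M\in\Loc$, let $\cT(M)\subseteq\cD(M)$ be the full subposet of time-orderable families of regions. It is closed under meets, since meets are composites in $\tP$.

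The slice of $\EE_\cP$ over $N$ is equivalent to $\cD(N)$, and the slice of $\EE_{\tP}$ over $M$ is equivalent to $\cT(M)$. So subpresheaves of $y_\cP(N)$ and $y_{\tP}(M)$ are the same as \emph{sieves}, i.e.\ downward closed subsets $S$ of these posets, and $\FFF[S]=\colim_{\und U\in S}\FFF(\und U)$. If $u$ is a meet-preserving map from $\II$ to one of these posets, then Lemma \ref{lem:basic} (b) gives
\begin{equation}\label{eqn:meets}
\colim_{i\in\II}\FFF(u(i))\simeq\FFF[\text{sieve generated by the image of }u].
\end{equation}

\subsection{Descent conditions}

\begin{defi}
A sieve $S$ in $\cD(N)$ or $\cT(N)$ is a \emph{Weiss sieve} if every finite subset of $N$ lies in $|\und U|$ for some $\und U\in S$. An algebra $\FFF$ over $\cP$ or $\tP$ satisfies \emph{Weiss descent} if $\FFF[S]\to\FFF(N)$ is an equivalence for all objects $N$ and all Weiss sieves $S$ on $N$. A \emph{factorization algebra} is a $\cP$-algebra satisfying Weiss descent.
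\end{defi}

The next lemma shows that this is the notion of multiplicative factorization algebra in \cite{CG1}. We put $\FFF(\varnothing):=\one$. Recall that a \emph{Weiss cover} is an open cover such that every finite subset lies in one of its members.

\begin{lem}\label{lem:CG}
A $\cP$-algebra $\FFF$ satisfies Weiss descent if and only if it is multiplicative, i.e.\ all maps $\FFF(\und U)\to\FFF(|\und U|)$ are equivalences, and it is a cosheaf for Weiss covers, i.e.\ $\colim_{V\in R}\FFF(V)\simeq\FFF(N)$ for each downward closed Weiss cover $R$ of each $N$.
\end{lem}
\begin{proof}
Assume Weiss descent. The sieve generated by $\und U$ is a Weiss sieve on $|\und U|$, which gives multiplicativity. The cosheaf condition follows from \eqref{eqn:meets} for the map $V\mapsto\{V\}$, where $\varnothing$ is sent to the empty family. Conversely, multiplicativity gives $\FFF[S]\simeq\colim_{\und U\in S}\FFF(|\und U|)$. The map $\und U\mapsto|\und U|$ preserves meets. By Lemma \ref{lem:basic} (b), the last colimit is therefore the colimit over the downward closed Weiss cover generated by the sets $|\und U|$.
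\end{proof}

For an open cover $\cU$ of $M\in\Loc$, let $y_\cO^\cU(M)\subseteq y_\cO(M)$ and $y_{\tP}^\cU(M)\subseteq y_{\tP}(M)$ consist of the heaps each of whose pieces lies in a member of $\cU$. For a region $V\subseteq M$ we use the same notation with the induced cover of $V$.

\begin{defi}\label{def:descent}
Let $\AAA$ be an AQFT.
\begin{itemize}
\item[(a)] $\AAA$ satisfies \emph{Cauchy descent} if
\[
\colim_{\und O\in R}\ \bigotimes_i\AAA(D(O_i))\longrightarrow\AAA(M)
\]
is an equivalence for all $M\in\Loc$, all smooth spacelike Cauchy surfaces $\Sigma\subseteq M$ and all Weiss sieves $R\subseteq\cD(\Sigma)$.
\item[(b)] $\AAA$ satisfies \emph{Weiss descent} if $\Phi^*\AAA$ does.
\item[(c)] $\AAA$ satisfies \emph{Fredenhagen descent} if $\AAA[y^\cU_\cO(M)]\to\AAA(M)$ is an equivalence for all $M\in\Loc$ and all open covers $\cU$ of $M$.
\end{itemize}
\end{defi}

Condition (a) says that $O\mapsto\AAA(D(O))$ is a factorization algebra on each $\Sigma$. In (c), the object $\AAA[y^\cU_\cO(M)]$ is the value at $M$ of the operadic left Kan extension of $\AAA$ from the $\cU$-small regions. This is the operadic form of Fredenhagen's universal algebra \cite{BSW,BGS}, and it is automatically derived when $\TT$ is the $\infty$-category of cochain complexes.

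An algebra $\FFF$ over $\tP$ or $\cO$ is \emph{additive} if $\colim_{U\Subset M}\FFF(U)\simeq\FFF(M)$ for all $M\in\Loc$. Put
\[
y^{c}(M):=\bigcup_{U\Subset M}y(U),\qquad y^c(\und U):=\bigotimes_jy^c(U_j).
\]
The union is directed, so additivity means that $\FFF$ inverts all inclusions $y^c(\und U)\subseteq y(\und U)$. Both Weiss descent and Fredenhagen descent imply additivity.

\begin{lem}\label{lem:dense}
Let $\FFF$ be a $\tP$-algebra and $X'\subseteq X$ set-valued presheaves on $\EE_{\tP}$.
\begin{itemize}
\item[(a)] Suppose that $X'\subseteq X$ is \emph{dense}: for every $x\in X(\und U)$ and every finite subset of $\bigsqcup_jU_j$, there is a morphism $\und W\to\und U$ whose image contains this subset and along which $x$ restricts into $X'$. If $\FFF$ satisfies Weiss descent, then it inverts $X'\subseteq X$.
\item[(b)] Suppose that every map $y(\und U)\to X$ sends $y^c(\und U)$ into $X'$. If $\FFF$ is additive, then it inverts $X'\subseteq X$.
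\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{lem:basic} (a) we may assume that $X=y(\und U)$ and that $X'=S$ is a sieve. If $\und U$ is the empty family, then $S=X$ in both cases. Otherwise put $M:=\bigsqcup_jU_j\in\Loc$ and regard $S\subseteq y(\und U)$ as sieves in $\cT(M)$.

In (a), both are Weiss sieves on $M$, and the claim follows. In (b), Lemma \ref{lem:basic} (b) gives $\colim_{\und V\in S}y^c(\und V)\simeq\bigcup_{\und V\in S}y^c(\und V)$. This union is $y^c(\und U)$, because $S$ contains all families $(V_j)$ with $V_j\Subset U_j$. Additivity now yields $\FFF[S]\simeq\FFF[y^c(\und U)]\simeq\FFF(\und U)$.
\end{proof}

\section{From time-ordered products to factorization algebras}\label{sec:extension}

\subsection{The extension theorem}

A disjoint family of regions need not be time-orderable, but small neighborhoods of finitely many points always are. This suffices in the presence of Weiss descent.

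\begin{theo}\label{theo:extension}
The functors $\iota^*$ and $\iota_!$ restrict to mutually inverse equivalences between factorization algebras and $\tP$-algebras satisfying Weiss descent.
\end{theo}
\begin{proof}
If $\GGG$ is a factorization algebra, then $\iota^*\GGG$ satisfies Weiss descent. This is \eqref{eqn:meets} applied to the inclusion $S\subseteq\cT(M)\subseteq\cD(M)$ of a Weiss sieve.

Let $\FFF$ be a $\tP$-algebra satisfying Weiss descent. We claim that $y_{\tP}(M)\subseteq\iota^*y_\cP(M)$ is dense for $M\in\Loc$. Consider disjoint $\Lor$-embeddings $U_j\to M$ of globally hyperbolic spacetimes and a finite subset of their images. By Lemma \ref{lem:small}, its points have neighborhoods which lie in these images and form a time-orderable family of regions of $M$. Causal curves in $U_j$ are causal curves in $M$. So the neighborhoods lying in $U_j$ also form a time-orderable family of regions of $U_j$, which proves the claim. By Lemma \ref{lem:dense} (a), the unit $\FFF\to\iota^*\iota_!\FFF$ is an equivalence.

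Next, let $S\subseteq y_\cP(N)$ be a Weiss sieve on $N\in\Lor$. Then $\iota^*S\subseteq\iota^*y_\cP(N)$ is dense. Indeed, given disjoint embeddings $U_j\to N$ and a finite subset of $\bigsqcup_j U_j$, choose $\und V\in S$ covering its image. Then apply Lemma \ref{lem:small} in each $U_j$, with neighborhoods so small that each maps into a member of $\und V$. By \eqref{eqn:Kan} and Lemma \ref{lem:dense} (a), $\iota_!\FFF$ is a factorization algebra.

It remains to show that $\iota^*$ is conservative on factorization algebras, since the triangle identity then implies that the counit is an equivalence. Let $\zeta$ be a morphism of factorization algebras such that $\iota^*\zeta$ is an equivalence. If $N$ is an open subset of some $M\in\Loc$, then the families $\und U\in\cT(M)$ with $|\und U|\subseteq N$ are closed under meets and generate a Weiss sieve on $N$. By \eqref{eqn:meets}, $\zeta_N$ is an equivalence. In an arbitrary spacetime $N$, each point has a globally hyperbolic neighborhood. So the families whose members embed into globally hyperbolic spacetimes form a Weiss sieve, and $\zeta_N$ is again an equivalence.
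\end{proof}

\subsection{Locality of the time-slice axiom}

We say that a prefactorization algebra $\FFF$ satisfies the \emph{local time-slice axiom} if every point of every spacetime has a globally hyperbolic open neighborhood $N$ such that $\FFF$ sends all Cauchy inclusions between regions of $N$ to equivalences.

\begin{propo}\label{prop:local}
A factorization algebra satisfies the time-slice axiom if and only if it satisfies the local time-slice axiom.
\end{propo}
\begin{proof}
Only the ``if'' part needs a proof. Let $V_0\subseteq M$ be a region containing a smooth spacelike Cauchy surface $\Sigma$ of $M$. Consider the regions $V\supseteq V_0$ for which $\FFF(V_0)\to\FFF(V)$ is an equivalence. A chain of regions is a Weiss cover of its union, so Zorn's lemma provides a maximal such $V$. Suppose that $V\neq M$. Since $V=J^+(V)\cap J^-(V)$, we may assume by symmetry that the closed set $C:=M\setminus J^-(V)\subseteq J^+(\Sigma)$ is non-empty.

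The sets $J^-(x)\cap C$ are compact. Minimizing a Cauchy temporal function on a non-empty one, we find $c\in C$ with $J^-(c)\cap C=\{c\}$. Let $N$ be a region of $M$ containing $c$ on which the local time-slice axiom holds. As $x\in I^+(c)$ tends to $c$ along a timelike curve, the compact sets $J^-(x)\cap C$ decrease to $\{c\}$. Fix $x$ with $K:=J^-(x)\cap C\subseteq N$ and define the region
\[
V':=J^+(V)\cap\big(J^-(V)\cup I^-(x)\big).
\]
Then $V\subseteq V'$ and $c\in V'\setminus V\subseteq K$.

Let $W$ be a region with $K\subseteq W\subseteq N$. We claim that $W\cap V\subseteq W\cap V'$ is Cauchy. Take an inextendible causal curve of $M$ through a point of $V'\setminus V$ and follow it to the past. It stays in $K$ as long as it is in $C$, and it leaves $C$ before it reaches $\Sigma$. Its last point in $C$ lies in the open set $W\cap J^+(V)$, so the curve then enters $W\cap V$. Every inextendible causal curve of $W\cap V'$ is the intersection of this region with an inextendible causal curve of $M$, so the claim follows.

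Let $\II$ be the poset of open sets $G\subseteq M$ in which some such $W$ is an open and closed subset. It is closed under intersections. It is also a Weiss cover: given a finite set $Q\subseteq M$, choose $W\Subset N$ containing $K\cup(Q\cap N)$ and take $G=W\cup(M\setminus\ovr W)$. For $G\in\II$, the sets $G\cap V$ and $G\cap V'$ agree outside $W$. By multiplicativity and the claim, $\FFF(G\cap V)\to\FFF(G\cap V')$ is an equivalence. Taking the colimit over $\II$ and using \eqref{eqn:meets}, we find that $\FFF(V)\to\FFF(V')$ is an equivalence. This contradicts maximality.
\end{proof}

\section{The equivalence theorem}\label{sec:equivalence}

\subsection{Cutting heaps into layers}

Fix $M\in\Loc$. Let $\EE$ be either $\EE_\cO$ or $\EE_{\tP}$, and let $X$ be the presheaf on $\EE$ of all heaps in $M$. Thus $X=y_\cO(M)$ or $X=\Phi^*y_\cO(M)$.

A \emph{height function} of a heap $h$ with index set $I$ is an element $s\in\bbR^I$ such that $i\prec j$ implies $s_i\leq s_j$. Write $\mathbf k:=\{1,\dots,k\}\subseteq\bbR$ for $k\geq0$. A heap with a height function $\ell:I\to\mathbf k$ is the same as a sequence of $k$ heaps, called its \emph{layers}, because $\ell$ determines the order of pieces in different layers. Such pairs $(h,\ell)$ are therefore the sections of $X^{\otimes k}$.

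A \emph{height system} $C$ assigns to each section $h$ of $X$ a possibly empty convex set $C(h)$ of height functions, subject to two conditions.
\begin{itemize}
\item[(H1)] If $g$ is a morphism in $\EE$ with index map $\alpha$ and $s\in C(h)$, then $s\alpha\in C(g^*h)$.
\item[(H2)] If $s\in C(h)$, and $s'$ is a height function of $h$ with $s'_i<s'_j$ whenever $s_i<s_j$, then $s'\in C(h)$.
\end{itemize}
Let $X^C\subseteq X$ consist of the heaps with $C(h)\neq\varnothing$. For a non-decreasing map $f:\mathbf k\to\mathbf r$, let
\[
X^C_f:=\{(h,\ell): f\ell\in C(h)\}\subseteq X^{\otimes k}.
\]
Let $\Delta_+$ be the category of the sets $\mathbf k$ and non-decreasing maps, and let $\Tw$ be its twisted arrow category. A morphism $f\to f'$ in $\Tw$ is a pair $(u,v)$ with $f=vf'u$. By (H2), the rule $(h,\ell)\mapsto(h,u\ell)$ makes $f\mapsto X^C_f$ a functor on $\Tw$.

\begin{lem}\label{lem:layers}
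Forgetting $\ell$ defines an equivalence $\colim_{f\in\Tw}X^C_f\simeq X^C$, which is natural with respect to inclusions of height systems.
\end{lem}
\begin{proof}
Fix $h$. Let $\mathbf L$ be the category whose objects are the maps $\ell:I\to\mathbf k$ which belong to $C(h)$, and whose morphisms $\ell\to\ell'$ are the non-decreasing maps $u$ with $u\ell=\ell'$. By (H2), $f\ell\in C(h)$ implies $\ell\in C(h)$ for every height function $\ell$. Hence the fiber of the colimit over $h$ is the nerve of the twisted arrow category of $\mathbf L$, which is weakly equivalent to the nerve of $\mathbf L$. It is empty if $C(h)$ is empty. We show that it is weakly contractible otherwise.

For $\ell\in\mathbf L$, put
\[
C_\ell:=\{s\in C(h): s_i<s_j\text{ whenever }\ell_i<\ell_j\}.
\]
This is a convex open subset of $C(h)$ containing $\ell$, and $C_\ell\subseteq C_{u\ell}$. A point $s$ lies in $C_\ell$ if and only if $\ell$ is a non-decreasing function of $s$. So the full subcategory $\{\ell:s\in C_\ell\}$ has an initial object, namely the surjection $I\to\mathbf k$ which ranks the values of $s$. This surjection lies in $C(h)$ by (H2).

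Lurie's Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA} states that, when all these subcategories are weakly contractible, $\colim_{\mathbf L}\Sing C_\ell\simeq\Sing C(h)$. The sets $C_\ell$ and $C(h)$ are contractible, hence so is the nerve of $\mathbf L$.
\end{proof}

\subsection{Recovering the operator product}

\begin{theo}\label{theo:additive}
The functors $\Phi^*$ and $\Phi_!$ restrict to mutually inverse equivalences between additive AQFTs and additive $\tP$-algebras, both satisfying the time-slice axiom.
\end{theo}
\begin{proof}
The functor $\Phi^*$ is conservative, and it preserves and reflects additivity and the time-slice axiom. So it suffices to show that the unit is an equivalence for every additive $\tP$-algebra $\FFF$ satisfying the time-slice axiom. This means that $\FFF$ inverts $y_{\tP}(M)\subseteq X:=\Phi^*y_\cO(M)$.

Let $P_k(M)\subseteq X^{\otimes k}$ consist of the pairs $(h,\ell)$ such that $h$ has no inversions. Then $P_1(M)=y_{\tP}(M)$ and $P_k(M)\subseteq P_1(M)^{\otimes k}$. We first prove, for all $M$ and by induction on $k$, that
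\begin{equation}\label{eqn:Segal}
\FFF[P_k(M)]\longrightarrow\FFF(M)^{\otimes k}\quad\text{is an equivalence.}
\end{equation}
This is clear for $k\leq1$, so let $k\geq 2$.

Let $\II$ be the poset of pairs $(V_-,V_+)$ of disjoint Cauchy regions of $M$ with $J^\pm(V_\pm)=V_\pm$. It is non-empty. It is closed under componentwise intersections, because every inextendible causal curve has a past tail in $V_-$ and a future tail in $V_+$. In particular, $\II$ is weakly contractible. The subpresheaf $P_{k-1}(V_-)\otimes P_1(V_+)\subseteq P_k(M)$ consists of the sections whose last layer lies in $V_+$ and whose other layers lie in $V_-$. By Lemma \ref{lem:basic} (b), the colimit of these subpresheaves over $\II$ is their union $P'$.

The inclusion $P'\subseteq P_k(M)$ satisfies the hypothesis of Lemma \ref{lem:dense} (b). To see this, take a section $(h,\ell)$ of $P_k(M)$ and a relatively compact region in each piece. Let $K_+$ be the union of the closures of those in the last layer, and $K_-$ the union of the other closures. Since $h$ has no inversions, $J^+(K_+)\cap K_-=\varnothing$. Lemma \ref{lem:separate} (a) gives a Cauchy temporal function $\tau$ with $K_\pm\subseteq V_\pm:=\{\pm\tau>0\}$, as required. Using the induction hypothesis and the time-slice axiom, we conclude that
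\[
\FFF[P_k(M)]\simeq\colim_{\II}\FFF[P_{k-1}(V_-)]\otimes\FFF(V_+)\simeq\colim_{\II}\FFF(V_-)^{\otimes(k-1)}\otimes\FFF(V_+)\simeq\FFF(M)^{\otimes k}.
\]
All maps here are compatible with the maps to $\FFF(M)^{\otimes k}$, so \eqref{eqn:Segal} follows.

Now let $C(h)$ be the set of height functions with $s_i<s_j$ for every inversion $i\prec j$. This set is convex and satisfies (H2), and it is non-empty because $\prec$ is acyclic. Condition (H1) holds on $\EE_{\tP}$, since substituting a heap without inversions into a piece creates no inversion inside that piece. Thus $X^C=X$. For $f:\mathbf k\to\mathbf r$ with fibers of cardinalities $k_1,\dots,k_r$, we have
\[
X^C_f=P_{k_1}(M)\otimes\dots\otimes P_{k_r}(M).
\]
By \eqref{eqn:Segal}, $\FFF$ inverts $X^C_f\subseteq P_1(M)^{\otimes k}$. Hence the functor $H(f):=\FFF[X^C_f]$ sends every morphism of the form $(\mathrm{id},v)$ in $\Tw$ to an equivalence.

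The source functor $p:\Tw\to\Delta_+$ has a left adjoint $\sigma(\mathbf k)=(\mathbf k\to\mathbf 1)$, and the counit $\sigma p\to\mathrm{id}$ has components of the form $(\mathrm{id},v)$. So $H\simeq H\sigma p$. Being a right adjoint, $p$ is cofinal. As $\mathbf 1$ is terminal in $\Delta_+$, Lemma \ref{lem:layers} gives
\[
\FFF[X]\simeq\colim_{\Tw}H\simeq\colim_{\Delta_+}H\sigma\simeq\FFF[P_1(M)].
\]
This equivalence is induced by the inclusion $P_1(M)\subseteq X$.
\end{proof}

\subsection{Main result}

\begin{theo}\label{theo:main}
For every presentably symmetric monoidal $\infty$-category $\TT$, the functors $\Phi_!\iota^*$ and $\iota_!\Phi^*$ are mutually inverse equivalences between
\begin{itemize}
\item[(i)] the $\infty$-category of factorization algebras on $\Lor$ satisfying the local time-slice axiom, and
\item[(ii)] the $\infty$-category of AQFTs on $\Loc$ satisfying the time-slice axiom and Weiss descent.
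\end{itemize}
Corresponding theories $\FFF$ and $\AAA$ satisfy $\iota^*\FFF\simeq\Phi^*\AAA$, i.e.\ they have the same observables on globally hyperbolic spacetimes and the same time-ordered products.
\end{theo}
\begin{proof}
By Proposition \ref{prop:local} and Theorem \ref{theo:extension}, $\iota^*$ identifies (i) with the $\tP$-algebras satisfying the time-slice axiom and Weiss descent. These are additive. By Theorem \ref{theo:additive} and Definition \ref{def:descent} (b), $\Phi^*$ identifies (ii) with the same $\infty$-category.
\end{proof}

\begin{cor}\label{cor:Fredenhagen}
An AQFT satisfying the time-slice axiom and Weiss descent satisfies Fredenhagen descent.
\end{cor}
\begin{proof}
By Theorem \ref{theo:additive}, $\AAA\simeq\Phi_!\FFF$ with $\FFF=\Phi^*\AAA$. By \eqref{eqn:Kan}, we have to show that $\FFF$ inverts $\Phi^*y^\cU_\cO(M)\subseteq\Phi^*y_\cO(M)$. Applying Lemma \ref{lem:small} inside each piece of a heap shows that this inclusion is dense. So Lemma \ref{lem:dense} (a) applies.
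\end{proof}

Thus Fredenhagen's universal algebra, a colimit over arbitrary products of small observables, agrees with factorization homology, a colimit over small observables with disjoint supports.

\section{Descent from Cauchy surfaces}\label{sec:Cauchy}

\begin{theo}\label{theo:Cauchy}
Suppose that the $\infty$-category underlying $\TT$ is compactly generated. Then every AQFT $\AAA$ satisfying the time-slice axiom and Cauchy descent satisfies Weiss descent. In particular, it extends uniquely to a factorization algebra on $\Lor$.
\end{theo}

The theorem is not a formal consequence of the time-slice axiom. A Weiss sieve restricts the size of the regions more and more as their number grows, whereas moving an observable to a fixed Cauchy surface enlarges its support by a definite amount. We therefore use all foliations at once. We will need two facts about the $\infty$-category $\Shv(\Pi)$ of sheaves of spaces on a compact convex polytope $\Pi$.
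\begin{itemize}
\item[(S1)] There is a colimit-preserving functor from $\Shv(\Pi)$ to spaces which sends each open subset to its homotopy type \cite[Proposition A.3.2]{HA}.
\item[(S2)] If $\TT$ is compactly generated, a morphism in $\Shv(\Pi)\otimes\TT$ is an equivalence as soon as all its stalks are. For sheaves of spaces this holds because $\Pi$ has finite covering dimension \cite[Theorem 7.2.3.6 and Corollary 7.2.1.17]{HTT}. It passes to coefficients in $\TT$ by \cite[Lemma 2.12]{Haine}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{theo:Cauchy}]
All presheaves in this proof are defined on $\EE_\cO$.

\medskip\noindent\emph{Step 1: Additivity.}
Let $t$ be a Cauchy temporal function on $M\in\Loc$. Exhaust $t^{-1}(0)$ by an increasing sequence of non-empty relatively compact open subsets $O_n$. The regions $U_n:=D(O_n)\cap\{|t|<n\}$ are relatively compact and exhaust $M$, and $U_n\subseteq D(O_n)$ is Cauchy. By the time-slice axiom and Cauchy descent,
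\[
\colim_n\AAA(U_n)\simeq\colim_n\AAA(D(O_n))\simeq\AAA(M).
\]
Hence $\AAA$ is additive.

\medskip\noindent\emph{Step 2: A height system for each time-orderable family.}
Fix $M\in\Loc$ and a Weiss sieve $S\subseteq\cT(M)$, and put $X:=y_\cO(M)$. For $\und V=\{V_i\}\in\cT(M)$, the presheaf $y^c(\und V)$ is a subpresheaf of $X$. It consists of the heaps $h=(U_j)$ such that
\begin{itemize}
\item each closure $\ovr{U_j}$ is a compact subset of some $V_{i(j)}$, and
\item $j\prec j'$ implies $i(j)=i(j')$ or $i(j)\prec i(j')$.
\end{itemize}
For such $h$, we say that a Cauchy temporal function $\tau$ \emph{carries} a height function $s$ if
\begin{equation}\label{eqn:carry}
J(\ovr{U_j})\cap\tau^{-1}(s_j)\subseteq V_{i(j)}\qquad\text{for all }j.
\end{equation}
Let $C_{\und V}(h)$ be the set of height functions which are carried by some $\tau$. For $h$ not in $y^c(\und V)$, put $C_{\und V}(h):=\varnothing$.

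We check that $C_{\und V}$ is a height system. By Lemma \ref{lem:convex}, the pairs $(\tau,s)$ satisfying \eqref{eqn:carry} form a convex set, so its projection $C_{\und V}(h)$ is convex. Condition (H1) holds because \eqref{eqn:carry} passes to smaller pieces. For (H2), suppose that $\tau$ carries $s$ and let $s'$ be as in (H2). By the openness statement in Lemma \ref{lem:convex}, $\tau$ carries $s+\epsilon s'$ for small $\epsilon>0$. The coordinates of $s+\epsilon s'$ are ordered in the same way as those of $s'$. So there is a diffeomorphism $\rho$ of $\bbR$ with positive derivative which maps the former to the latter, and $\rho\tau$ carries $s'$.

Moreover, $C_{\und V}(h)\neq\varnothing$ for every $h$ in $y^c(\und V)$. Indeed, number the $V_i$ from past to future and let $K_i$ be the union of the closures of the pieces in $V_i$. Lemma \ref{lem:separate} (b) provides $\tau$ and increasing levels $c_i$ such that $\tau$ carries $s_j:=c_{i(j)}$.

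Write $Z_f(\und V):=X_f^{C_{\und V}}$. The height system $C_{\und V}$ increases with $\und V$. By Step 1 and Lemma \ref{lem:layers},
\[
\AAA(\und V)\simeq\AAA[y^c(\und V)]\simeq\colim_{f\in\Tw}\AAA[Z_f(\und V)]
\]
naturally in $\und V$. Since colimits commute with each other, it suffices to prove for each fixed $f:\mathbf k\to\mathbf r$ that
\begin{equation}\label{eqn:goal}
\colim_{\und V\in S}\AAA[Z_f(\und V)]\longrightarrow\AAA[Z_f(M)]
\end{equation}
is an equivalence. For $k=0$ the diagram is constant and $S$ has a least element. So assume $k\geq1$.

\medskip\noindent\emph{Step 3: A single foliation.}
For a Cauchy temporal function $\tau$, let $Z^\tau_f(\und V)\subseteq Z_f(\und V)$ consist of the pairs $(h,\ell)$ such that $\tau$ carries $f\ell$. We show that \eqref{eqn:goal} is an equivalence with $Z_f^\tau$ in place of $Z_f$.

For $a\in\mathbf k$, put $\Sigma_a:=\tau^{-1}(f(a))$ and $V_i^a:=V_i\cap D(V_i\cap\Sigma_a)$. For fixed $a$, the non-empty $V_i^a$ form a family $\und V^a$ of pairwise causally disjoint regions. We claim that
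\begin{equation}\label{eqn:product}
Z^\tau_f(\und V)=y^c(\und V^1)\otimes\dots\otimes y^c(\und V^k)\qquad\text{inside }X^{\otimes k}.
\end{equation}
For a piece $U_j$ in layer $a$ with $\ovr{U_j}\subseteq V_{i(j)}$, condition \eqref{eqn:carry} says exactly that $\ovr{U_j}\subseteq V^a_{i(j)}$. This gives the inclusion ``$\subseteq$''. For ``$\supseteq$'' it remains to check the condition on the order in the description of $y^c(\und V)$. Let $j\prec j'$ and choose an inextendible causal curve which meets both $U_j$ and $U_{j'}$. By \eqref{eqn:carry}, it crosses the level $f(\ell_j)$ inside $V_{i(j)}$ and the level $f(\ell_{j'})\geq f(\ell_j)$ inside $V_{i(j')}$. Hence $J^+(V_{i(j)})$ meets $V_{i(j')}$, so $i(j)=i(j')$ or $i(j)\prec i(j')$. This proves \eqref{eqn:product}.

The inclusions $V_i^a\subseteq D(V_i\cap\Sigma_a)$ are Cauchy. By \eqref{eqn:product}, additivity and the time-slice axiom, we get an equivalence
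\[
\AAA[Z^\tau_f(\und V)]\simeq\bigotimes_{a,i}\AAA\big(D(V_i\cap\Sigma_a)\big),
\]
natural in $\und V$, where empty intersections are omitted. Now regard $\Sigma:=\bigsqcup_a\Sigma_a$ as a Cauchy surface of the disjoint union $M^{\sqcup k}\in\Loc$. The map
\[
S\longrightarrow\cD(\Sigma),\qquad\und V\longmapsto\{V_i\cap\Sigma_a\}_{a,i},
\]
preserves meets, and its image generates a Weiss sieve. By Cauchy descent and Lemma \ref{lem:basic} (b), the composite
\[
\colim_{\und V\in S}\AAA[Z^\tau_f(\und V)]\longrightarrow\AAA[Z^\tau_f(M)]\simeq\AAA(M)^{\otimes k}\longrightarrow\AAA(M^{\sqcup k})
\]
is an equivalence. The last map is an equivalence by Cauchy descent for the sieve generated by $\{\Sigma_a\}_a$. Hence so is the first.

\medskip\noindent\emph{Step 4: Varying the foliation.}
Let $\Pi$ be the convex hull of finitely many Cauchy temporal functions, and put $Z^\Pi_f(\und V):=\bigcup_{\tau\in\Pi}Z^\tau_f(\und V)$. The presheaf $Z_f(\und V)$ is the directed union of the $Z^\Pi_f(\und V)$. So it suffices to prove \eqref{eqn:goal} with $Z_f^\Pi$ in place of $Z_f$.

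For a section $x$ of $X^{\otimes k}$, the set
\[
\Pi(x,\und V):=\{\tau\in\Pi: x\in Z^\tau_f(\und V)\}
\]
is convex and open in $\Pi$ by Lemma \ref{lem:convex}. It grows when $x$ is restricted or $\und V$ is enlarged. Regarding open sets as sheaves, we obtain functors
\[
\mathcal Z(\und V):\EE_\cO^{\mathrm{op}}\longrightarrow\Shv(\Pi),\qquad\und U\longmapsto\coprod_{x\in X^{\otimes k}(\und U)}\Pi(x,\und V),
\]
which depend functorially on $\und V$. The stalk of $\mathcal Z(\und V)$ at $\tau$ is $Z^\tau_f(\und V)$. Its image under the functor (S1) is $Z^\Pi_f(\und V)$, because convex sets are empty or contractible.

View $\mathcal Z(\und V)$ as an object of $\Shv(\Pi)\otimes\PSh(\EE_\cO)$ and apply $\mathrm{id}\otimes\AAA[-]$. The result is an object $\mathcal G(\und V)\in\Shv(\Pi)\otimes\TT$ with stalks $\AAA[Z^\tau_f(\und V)]$, and (S1) tensored with $\TT$ sends it to $\AAA[Z_f^\Pi(\und V)]$. By Step 3, the morphism
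\[
\colim_{\und V\in S}\mathcal G(\und V)\longrightarrow\mathcal G(M)
\]
is an equivalence on all stalks. By (S2), it is an equivalence. Applying (S1) gives \eqref{eqn:goal} for $Z^\Pi_f$. The last statement of the theorem follows from Theorem \ref{theo:extension}.
\end{proof}

\section{Connected theories}\label{sec:connected}

In this section we assume that there is a conservative, colimit-preserving symmetric monoidal functor
\[
\gr:\TT\longrightarrow\prod_{n\geq0}\TT_0
\]
to the non-negatively graded objects in a \emph{stable} presentably symmetric monoidal $\infty$-category $\TT_0$. The main examples are cochain complexes with an increasing filtration indexed by $n\geq 0$, such as the filtration by polynomial degree, and cochain complexes with a complete decreasing filtration indexed by $n\geq0$. An algebra $\FFF$ is \emph{connected} if the unit $\one\to\gr_0\FFF(M)$ is an equivalence for all $M\in\Loc$.

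\begin{theo}\label{theo:connected}
Let $\AAA$ be a connected AQFT satisfying the time-slice axiom. Then $\AAA$ satisfies Fredenhagen descent if and only if it satisfies Weiss descent, and in this case it satisfies Cauchy descent. If $\TT_0$ is compactly generated, all three conditions are equivalent.
\end{theo}

Each of the three conditions holds for $\AAA$ if and only if it holds for $\gr\AAA$. So we may and do assume that $\TT$ is the $\infty$-category of graded objects, and we write $\FFF_n$ for the part of weight $n$. The following lemma says that the weight $n$ part of a connected theory only sees $n$ points at a time.

\begin{lem}\label{lem:npoints}
Let $\FFF$ be a connected $\tP$-algebra which inverts $y^\cU_{\tP}(M)\subseteq y_{\tP}(M)$ for all $M$ and all open covers $\cU$. Let $S\subseteq\cT(M)$ be a sieve such that each subset of $M$ with at most $n$ points lies in $|\und V|$ for some $\und V\in S$. Then $\FFF_n[S]\simeq\FFF_n(M)$.
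\end{lem}
\begin{proof}
Call an inclusion of set-valued presheaves on $\EE_{\tP}$ \emph{good} if $\FFF_n[-]$ inverts all of its base changes. By Lemma \ref{lem:basic} (a), it is enough to test base changes to representables. Good inclusions are closed under composition. If $X''\subseteq X'\subseteq X$ and $X''\subseteq X$ is good, then so is its base change $X''\subseteq X'$, and hence so is $X'\subseteq X$. We have two sources of good inclusions.

(i) The inclusion $y^\cU(M)\subseteq y(M)$ is good, since its base change to $\und V$ is $\bigotimes_iy^\cU(V_i)\subseteq y(\und V)$. In particular, $y^c(M)\subseteq y(M)$ is good.

(ii) For $\und U=\{U_j\}_{j\in I}\in\cT(M)$, let $y_{\leq n}(\und U)\subseteq y(\und U)$ consist of the families which meet at most $n$ of the $U_j$. This inclusion is good. To see this, let $\und W\leq\und U$ and let $\und W_j$ be the subfamily lying in $U_j$. By Lemma \ref{lem:basic} (b), the base change to $\und W$ is the colimit of $y(\bigcup_{j\in I'}\und W_j)$ over the subsets $I'\subseteq I$ with at most $n$ elements. Applying $\FFF_n[-]$ gives a diagram which splits as a direct sum indexed by the tuples $(n_j)_{j\in I}$ with sum $n$. Put $I_0:=\{j:n_j>0\}$, which has at most $n$ elements. By connectedness, the summand for $(n_j)$ is constant with value $\bigotimes_j\FFF_{n_j}(\und W_j)$ on the subsets $I'\supseteq I_0$, and it is zero elsewhere. It is thus left Kan extended from $I_0$, so its colimit is this value. The sum of these values is $\FFF_n(\und W)$.

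Now fix a metric inducing the topology of $M$, and let $V\Subset M$. The products of $n$ not necessarily distinct members of a single family in $S$ form an open cover of $M^n$. By Lebesgue's number lemma on $\ovr V^n$, there is $\delta>0$ such that $S$ contains every family in $\cT(V)$ with at most $n$ members, each of diameter less than $\delta$. Let $\cU$ be the cover of $V$ by open sets of diameter less than $\delta$. For $\und U\in y^\cU(V)$ we then have $y_{\leq n}(\und U)\subseteq S\cap y(\und U)$. By (ii), the inclusion $S\cap y^\cU(V)\subseteq y^\cU(V)$ is good. By (i), so is $S\cap y(V)\subseteq y(V)$. As $V\Subset M$ was arbitrary, $S\cap y^c(M)\subseteq y^c(M)$ is good. Using (i) once more, $S\subseteq y(M)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:connected}]
Put $\FFF:=\Phi^*\AAA$. In view of Corollary \ref{cor:Fredenhagen} and Theorem \ref{theo:Cauchy}, two implications remain.

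\medskip\noindent\emph{Fredenhagen descent implies Weiss descent.}
Fix an open cover $\cU$ of $M$ and put $\GGG(V):=\FFF[y^\cU_{\tP}(V)]$ for regions $V\subseteq M$. By Lemma \ref{lem:npoints}, it suffices to show that $\GGG_n(V)\to\FFF_n(V)$ is an equivalence for all $n$ and $V$. We use induction on $n$. For $n=0$, the functor $\FFF_0$ is constant and the sieve $y^\cU_{\tP}(V)$ has a least element. Let $n\geq1$.

Let $\mathbf H$ be the category of elements of $\Phi^*y_\cO(V)$, whose objects are the heaps $h=(U_j)$ in $V$. The base change of $\Phi^*y^\cU_\cO(V)\subseteq\Phi^*y_\cO(V)$ to $h$ is $\bigotimes_jy^\cU_{\tP}(U_j)$. Applying $\FFF[-]$ to it defines a functor $\GGG(h)=\bigotimes_j\GGG(U_j)$ on $\mathbf H$, with a natural map to $\FFF(h)=\bigotimes_j\FFF(U_j)$. Fredenhagen descent implies additivity, so $\AAA\simeq\Phi_!\FFF$ by Theorem \ref{theo:additive}. By \eqref{eqn:Kan}, the map $\colim_{\mathbf H}\GGG\to\colim_{\mathbf H}\FFF$ is therefore identified with $\AAA[y_\cO^\cU(V)]\to\AAA(V)$, which is an equivalence. So the cofiber $\mathfrak C(h)$ of $\GGG_n(h)\to\FFF_n(h)$ satisfies $\colim_{\mathbf H}\mathfrak C\simeq0$.

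Decompose $\GGG_n(h)\to\FFF_n(h)$ according to the weights of the tensor factors. By induction, it is an equivalence on every summand in which all weights are less than $n$. In each remaining summand, one factor has weight $n$ and the others are $\one$. Hence the inclusions of the single pieces into $h$ induce an equivalence
\[
\bigoplus_j\mathfrak C(U_j)\simeq\mathfrak C(h).
\]
This says that $\mathfrak C$ is the left Kan extension of its restriction to the heaps with one piece. Indeed, the comma category of such heaps over $h$ has one component for each $j$, with terminal object $U_j$. The heaps with one piece have the terminal object $V$. Thus $\mathfrak C(V)\simeq\colim_{\mathbf H}\mathfrak C\simeq0$, which completes the induction because $\TT_0$ is stable.

\medskip\noindent\emph{Weiss descent implies Cauchy descent.}
Each $y^\cU_{\tP}(M)$ is a Weiss sieve by Lemma \ref{lem:small}, so Lemma \ref{lem:npoints} applies to $\FFF$. Let $\Sigma=t^{-1}(0)$ for a Cauchy temporal function $t$ on $M$, and let $R\subseteq\cD(\Sigma)$ be a Weiss sieve. Fix $n$ and a non-empty relatively compact open subset $B\subseteq\Sigma$.

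The $n$-tuples of points which lie in $\bigcup_iD(O_i)$ for some $\und O\in R$ form an open neighborhood of $\Sigma^n$ in $M^n$. The compact sets $J(\ovr B)\cap\{|t|\leq\epsilon\}$ decrease to $\ovr B$ as $\epsilon\to0$. So for small $\epsilon$ this neighborhood contains $N^n$, where $N:=D(B)\cap\{|t|<\epsilon\}$. The map
\[
R\longrightarrow\cT(N),\qquad\und O\longmapsto\{D(O_i)\cap N\}_i,
\]
with empty sets omitted, preserves meets. The sieve generated by its image satisfies the hypothesis of Lemma \ref{lem:npoints}. The inclusions $N\subseteq D(B)$ and $D(O_i)\cap N\subseteq D(O_i\cap B)$ are Cauchy. By \eqref{eqn:meets} and the time-slice axiom,
\[
\colim_{\und O\in R}\FFF_n\big(\{D(O_i\cap B)\}_i\big)\longrightarrow\FFF_n(D(B))
\]
is an equivalence. Finally take the directed colimit over $B$. The regions $D(O_i\cap B)$ form a directed cover of $D(O_i)$, and the regions $D(B)$ form a directed cover of $M$. By Weiss descent, the colimit is the weight $n$ part of the map in Definition \ref{def:descent} (a).
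\end{proof}

Combining Theorems \ref{theo:main} and \ref{theo:connected}, we obtain an equivalence in which each side carries its own customary descent condition.

\begin{cor}\label{cor:connected}
The $\infty$-category of connected factorization algebras on $\Lor$ satisfying the local time-slice axiom is equivalent to the $\infty$-category of connected AQFTs satisfying the time-slice axiom and Fredenhagen descent.
\end{cor}

\section{Examples and counterexamples}\label{sec:examples}

\begin{ex}
Let $\AAA$ be an AQFT in increasingly filtered complex cochain complexes which satisfies the time-slice axiom. Suppose that $\gr\AAA\simeq\Sym L$ as AQFTs, for a functor $L$ from $\Loc$ to cochain complexes placed in weight $1$. Suppose also that $O\mapsto L(D(O))$ is a homotopy cosheaf on every smooth spacelike Cauchy surface $\Sigma$.

Then $\AAA$ satisfies Cauchy descent, by the argument for symmetric algebras in \cite{CG1}. Multiplicativity holds because $\Sym$ turns sums into tensor products. The $n$-th external tensor power of the cosheaf is a cosheaf on $\Sigma^n$, because $\Shv(\Sigma)^{\otimes n}\simeq\Shv(\Sigma^n)$, see \cite[Proposition 7.3.3.9]{HTT} and \cite[Section 4.8.1]{HA}. For a Weiss cover, the sets $O^n$ cover $\Sigma^n$. Taking coinvariants for the symmetric group gives descent in weight $n$.

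This applies to the Klein--Gordon field, where $L(D(O))$ is the space of compactly supported initial data on $O$. It also applies to theories which are given only by commutation relations. For $m=2$, let $\pi(M)$ be the $1$-manifold of inextendible right-moving null geodesics in $M$. Let $\mathfrak g$ be a Lie algebra with an invariant symmetric form $\kappa$. Define $\AAA(M)$ as the enveloping algebra of $C^\infty_c(\pi(M),\mathfrak g)$ twisted by the cocycle $\int\kappa(f,\mathrm dg)$. By the Poincar\'e--Birkhoff--Witt theorem, this current algebra has the above form with $L(D(O))=C_c^\infty(O,\mathfrak g)$. It therefore extends uniquely to a factorization algebra on all Lorentzian surfaces.

For the free BV theories of \cite{BMS}, which include linear Yang--Mills theory, $L$ is a complex of compactly supported sections on spacetime. The same argument with $M$ in place of $\Sigma$ gives Weiss descent directly. Corollary \ref{cor:Fredenhagen} then shows that these gauge theories satisfy derived Fredenhagen descent.
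\end{ex}

\begin{ex}
Let $\AAA$ and $\FFF$ correspond under Theorem \ref{theo:main}, with values in complex cochain complexes. Let $M\in\Loc$ have a Cauchy temporal function $\tau$ and an automorphism $\varphi$ with $\tau\varphi=\tau+1$. The quotient $N:=M/\langle\varphi\rangle$ is a spacetime which may contain closed timelike curves.

The pushforward of $\FFF|_N$ along $\tau:N\to\bbR/\mathbb Z$ is a factorization algebra on the circle. The preimage of an interval is isomorphic to a Cauchy region of $M$, so the pushforward is locally constant. Its products are time-ordered products, so its underlying associative algebra is $\AAA(M)$, and its monodromy is induced by $\varphi$. By \cite[Section 5.5]{Ginot}, $\FFF(N)$ is the Hochschild complex of $\AAA(M)$ twisted by this monodromy.
\end{ex}

\begin{ex}\label{ex:Weyl}
The algebraic Weyl algebra of the massless scalar field on $2$-dimensional Minkowski space does not satisfy Weiss descent. It has a basis $W(\psi)$ indexed by the real solutions $\psi$ with spacelike compact support, and $W(\psi)W(\psi')$ is a multiple of $W(\psi+\psi')$. Let $u$ be a null coordinate. The derivative $\partial_u\psi$ is a function of $u$ alone, and it is supported in $u(U)$ if $W(\psi)$ is localized in $U$. The families $\und U$ for which $u(|\und U|)$ has Lebesgue measure less than $1$ form a Weiss sieve. The image of the colimit over this sieve does not contain $W(\psi)$ if the support of $\partial_u\psi$ has measure greater than $1$.
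\end{ex}

Finally, we show that the restriction to time-orderable families in \cite{BPS,BCGS} is necessary when descent is not assumed.

\begin{propo}\label{prop:nogo}
For $m\geq2$ there is an additive AQFT in complex vector spaces which satisfies the time-slice axiom, and whose time-ordered products do not extend to a prefactorization algebra with products for all disjoint families of $\Loc$-morphisms.
\end{propo}
\begin{proof}
Say that $M\in\Loc$ has type $1$ if no component has a compact Cauchy surface, type $2$ if it is connected with a compact Cauchy surface, and type $3$ otherwise. A $\Loc$-morphism maps a component with a compact Cauchy surface onto a Cauchy region of a component of the target \cite[Appendix A]{FV}, and no other component is then mapped into that component. Hence morphisms never decrease the type. Cauchy morphisms preserve it, and all sufficiently large $U\Subset M$ have the same type as $M$.

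Assign to the three types the algebras in the sequence
\[
\bbC[x]\longrightarrow\mathrm{Mat}_2(\bbC)\longrightarrow0,
\]
where $x$ is sent to a non-scalar matrix $\xi$. This defines an additive functor $\AAA$ on $\Loc$ satisfying the time-slice axiom. Two causally disjoint regions in a spacetime of type $2$ both have type $1$, so their observables commute. Thus $\AAA$ is an AQFT.

Let $M$ be the product of the time axis with a flat torus. Let $g$ be a smooth function on the torus which takes both signs and satisfies $|\mathrm dg|<1$. For small $\epsilon>0$, the region $V:=\{|t-g|<\epsilon\}$ has type $2$. There are small causally disjoint diamonds $U_\pm$ centered on $\{t=0\}$ with $\pm(t-g)>\epsilon$ on $U_\pm$. Their union $U$ is a region of type $1$ which is disjoint from $V$. Suppose that there is a product $\mu:\AAA(U)\otimes\AAA(V)\to\AAA(M)$ restricting to the time-ordered products of $(U_+,V)$ and $(U_-,V)$. Then $\xi b=\mu(x\otimes b)=b\xi$ for all $b\in\mathrm{Mat}_2(\bbC)$, which is a contradiction.
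\end{proof}

\appendix

\section{Lorentzian geometric details}\label{app:Lorentz}

Let $M\in\Loc$. We use the following standard facts, see \cite{BGP,Minguzzi}. The causal relation is closed and antisymmetric. Every point has arbitrarily small neighborhoods which are regions, and every compact set lies in a relatively compact region. For compact $K$, the sets $J^\pm(K)$ are closed. If moreover $\tau$ is a Cauchy temporal function, then $J^+(K)\cap\{\tau\leq c\}$ and $J^-(K)\cap\{\tau\geq c\}$ are compact. We call $G\subseteq M$ a \emph{future set} if $J^+(G)=G$, and we define past sets dually.

\begin{lem}\label{lem:small}
The points of a finite set $Q\subseteq M$ have arbitrarily small neighborhoods $W_q$ which form a time-orderable family of regions.
\end{lem}
\begin{proof}
Extend the causal order on $Q$ to a linear order. If $p$ precedes $q$, then $p\notin J^+(q)$. As the causal relation is closed, $J^+(W_q)\cap W_p=\varnothing$ for all sufficiently small neighborhoods.
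\end{proof}

\begin{lem}\label{lem:cutoff}
Let $G\subseteq M$ be an open future set and $K\subseteq G$ compact. There is a smooth function $\chi:M\to[0,1]$ which is non-decreasing along future-directed causal curves, equals $1$ on $J^+(K)$ and vanishes outside $G$.
\end{lem}
\begin{proof}
We may assume that $G\neq\varnothing$. Then $G$ is a region, so it has a Cauchy temporal function $t_G$, which we shift so that $t_G\geq1$ on $K$. Let $\rho:\bbR\to[0,1]$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\chi:=\rho\,t_G$ on $G$ (the composite) and $\chi:=0$ elsewhere.

Only smoothness at a point $x\in\partial G$ needs a proof. We have $I^+(x)\subseteq G$. A future-directed timelike curve starting at $x$, with $x$ removed, is past-inextendible in $G$. So it contains a point $z$ with $t_G(z)<0$. Since $G$ is a future set, $t_G<0$ on $G\cap I^-(z)$. Hence $\chi$ vanishes on the neighborhood $I^-(z)$ of $x$.
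\end{proof}

\begin{lem}\label{lem:separate}
\begin{itemize}
\item[(a)] Let $K_\pm\subseteq M$ be compact with $J^+(K_+)\cap K_-=\varnothing$. There is a Cauchy temporal function which is positive on $K_+$ and negative on $K_-$.
\item[(b)] Let $V_1,\dots,V_n$ be regions with $J^+(V_l)\cap V_i=\varnothing$ for $i<l$, and let $K_i\subseteq V_i$ be compact. There are a Cauchy temporal function $\tau$ and numbers $c_1<\dots<c_n$ such that $J(K_i)\cap\tau^{-1}(c_i)\subseteq V_i$ for all $i$.
\end{itemize}
\end{lem}
\begin{proof}
Fix a Cauchy temporal function $t$, and choose $\lambda>0$ such that $|t|<\lambda/2$ on all the given compact sets. Adding to $t$ a bounded smooth function which is non-decreasing along future-directed causal curves gives another Cauchy temporal function.

For (a), apply Lemma \ref{lem:cutoff} to $K_+\subseteq M\setminus J^-(K_-)$ and take $t+\lambda(\chi-\frac12)$.

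For (b), note that $J^-(K_i)\setminus V_i$ is a closed past set, because $V_i$ is causally convex. Hence
\[
G_i:=M\setminus\Big(\big(J^-(K_i)\setminus V_i\big)\cup\bigcup_{l<i}J^-(K_l)\Big)
\]
is an open future set. It contains $K_i\cup\dots\cup K_n$. Let $\chi_i$ be the function which Lemma \ref{lem:cutoff} provides for this inclusion. Put $\tau:=t+\lambda\sum_l\chi_l$ and $c_i:=\lambda(i-\frac12)$. On $J^+(K_i)$ we have $t>-\lambda/2$ and $\chi_l=1$ for $l\leq i$, so $\tau>c_i$. On $J^-(K_i)\setminus V_i$ we have $t<\lambda/2$ and $\chi_l=0$ for $l\geq i$, so $\tau<c_i$.
\end{proof}

\begin{lem}\label{lem:convex}
Let $V\subseteq M$ be a region and $K\subseteq V$ compact. Among all pairs $(\tau,c)$ of a Cauchy temporal function and a real number, those with $J(K)\cap\tau^{-1}(c)\subseteq V$ form a convex set. Its intersection with the convex hull $\Pi$ of any finitely many pairs $(\tau_a,c_a)$ is open in $\Pi$.
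\end{lem}
\begin{proof}
Put $K^\pm:=J^\pm(K)\setminus V$. By causal convexity, $K^+$ is a future set and $K^-$ is a past set. The condition says that $\tau^{-1}(c)$ meets neither of them. If $\tau(x)\leq c$ for some $x\in K^+$, then a future-inextendible causal curve from $x$ reaches the level $c$ inside $K^+$. The dual statement holds for $K^-$. So the condition is equivalent to
\[
\tau>c\ \text{ on }K^+\qquad\text{and}\qquad\tau<c\ \text{ on }K^-,
\]
which is convex in $(\tau,c)$.

For openness, consider the closed set
\[
\{((\tau,c),x)\in\Pi\times(K^+\cup K^-):\tau(x)=c\}.
\]
For each of its points we have $\tau_a(x)\leq c_a$ for some $a$ and $\tau_b(x)\geq c_b$ for some $b$. So $x$ lies in the compact union of the sets $J^+(K)\cap\{\tau_a\leq c_a\}$ and $J^-(K)\cap\{\tau_b\geq c_b\}$. The displayed set is therefore compact, and its projection to $\Pi$ is closed. This projection is the set of pairs in $\Pi$ which violate the condition.
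\end{proof}

\end{document}
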